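\documentstyle[preprint,aps,12pt]{revtex}
\begin{document}
\title{Ideal exclusion statistics with the complete SU($n$)$_k$ WZW spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
For every $n\ge2$ and $k\ge1$ we construct a finite system of strings whose low-lying spectrum converges to that of the SU($n$)$_k$ WZW model. Both chiralities and all conformal weights, momenta and multiplicities are reproduced. The strings obey ideal exclusion statistics, apart from one explicit contact term of order $1/N$. We obtain the free energy at all temperatures and fields, in closed form for SU(2) with any spin. We also analyze at finite size the spin-$S$ squeezed-string equations of Fukui, Kawakami and Yang. They have the same free energy, but for every $S\ge1$ their scaling dimensions differ from the WZW values. For $S=1$ and $3/2$ the difference is exactly the dimension of a parafermion spin field.
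\end{abstract}
\pacs{05.30.Pr, 75.10.Jm, 11.25.Hf}

Haldane's exclusion principle\cite{HAL} counts many-body states through a linear relation between the numbers of holes $D_\alpha$ and of particles $m_\alpha$ in each species,
\begin{equation}
D_\alpha=Nd_\alpha-\sum_{\alpha'} G_{\alpha\alpha'}m_{\alpha'} .
\label{HOLES}
\end{equation}
Here $N$ is the number of sites, $G$ the statistical interaction and $d$ the bare hole distribution. The statistics is {\it ideal} when this relation holds separately in each small interval of momentum and the energy is a sum of bare energies\cite{WU}. The standard example is the SU($n$) Haldane-Shastry chain, which realizes the level-one WZW model\cite{HHTBP}.

Starting from the squeezed strings of Ha and Haldane\cite{HA}, Fukui, Kawakami and Yang (FKY)\cite{FKY} proposed an ideal statistics for SU(2) with spin $S=k/2$. They found $c=3k/(k+2)$ from the specific heat, and on this basis identified their system with the SU(2)$_k$ WZW model. Later work derived exclusion statistics from chiral conformal spectra\cite{SCH,FS}, extended it to higher rank and level\cite{UCPF}, and decomposed the chiral characters according to occupation numbers\cite{ANOT,KKN}. These results concern state counting, thermodynamics or a single chirality. There are also spin-$S$ chains with exact ground states and with rules for the spinon momenta\cite{GHT}, but their full spectra are not known. The question thus remains whether ideal statistics at $k>1$ can give the {\it whole} WZW spectrum, with left and right movers paired correctly and with the correct conformal weights.

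In this paper we answer the question for all SU($n$)$_k$. We first give a rule which assigns an energy and a momentum to each state counted by (\ref{HOLES}), and solve the thermodynamics. We then prove that {\it the finite-size partition function converges to the diagonal partition function of the SU($n$)$_k$ WZW model}. The central charge of FKY follows as a special case. Finally we show that {\it the FKY equations themselves have the right central charge but the wrong scaling dimensions for every $S\ge1$}. Our main tools are the tau function of Kuniba, Sakamoto and Yamada\cite{KSY} and the path formula for affine characters\cite{DJKMO}, both recalled below.

Let us begin with the states. We take $N$ to be a multiple of $n$. A string $i$ has a color $a_i\in\{1,\dots,n-1\}$, a length $\mu_i\ge1$ and an integer quantum number $r_i$. With $C$ the Cartan matrix of SU($n$), we set
\begin{equation}
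G_{ij}=C_{a_ia_j}\min(\mu_i,\mu_j),\qquad
d_i=\delta_{a_i,1}\min(\mu_i,k).
\label{GD}
\end{equation}
A configuration $\Omega$ is an unordered collection of strings with
\begin{equation}
0\le r_i\le D_i=Nd_i-\sum_{j\in\Omega}G_{ij}.
\label{RC}
\end{equation}
A species with $m$ strings and $D$ holes then has $(D+m)!/D!\,m!$ states, which is Haldane's counting. Each $\Omega$ labels one multiplet, of highest weight $Nk\omega_1-\sum_i\mu_i\alpha_{a_i}$, where $\omega_a$ and $\alpha_a$ are the fundamental weights and simple roots. These multiplets exhaust the $N$-fold product of the $k$-th symmetric representation\cite{KKR}. For $n=2$, eq.(\ref{GD}) is the statistics of FKY.

We now distribute the strings over the momenta $p_j=2\pi j/N-\pi$. For a subset $A\subset\Omega$ put
\begin{equation}
d(A)=\sum_{i\in A}d_i,\qquad
W(A)=\sum_{i\in A}r_i+\frac12\sum_{i,j\in A}G_{ij},\qquad
\ell_A(t)=t\,d(A)-W(A).
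\end{equation}
The tau function\cite{KSY} is the convex function $\tau(t)=\max_A\ell_A(t)$. We define occupation numbers $\nu_j$ and their complements $u_j$ by
\begin{equation}
\nu_j=\tau(j+1)-2\tau(j)+\tau(j-1),\qquad u_j=k-\nu_j,
\qquad 1\le j\le N-1 .
\label{OCC}
\end{equation}
The basic equations of our system are
\begin{equation}
P=\frac{2\pi}{N}\sum_jj\nu_j \pmod{2\pi},\qquad
E=\frac{2\pi^2}{N^2}(K-V),
\label{EP}
\end{equation}
where
\begin{equation}
K=-\sum_{j=1}^{N-1}j(N-j)\nu_j,\qquad
V=\frac{1}{2(k+n)}\sum_{a=1}^{n-1}a(n-a)\sum_{j=1}^{N-1-a}u_ju_{j+a}.
\label{KV}
\end{equation}
The term $K$ contributes $\sum_j\nu_j\epsilon^0(p_j)$ to $E$. Here $\epsilon^0(p)=(p^2-\pi^2)/2$ is the dispersion used by FKY, with Fermi velocity $v=\pi$. The contact term $V$ contributes $O(1/N)$ in every state. It has no effect on the thermodynamics, but it is needed for the conformal weights.

Two sum rules connect the $\nu_j$ with the strings. Let $M_l^a$ be the number of strings in $A$ of color $a$ and length at least $l$, with $M^0_l=M^n_l=0$. Since $x^2\ge|x|$ for integers,
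\begin{equation}
\frac12\sum_{i,j\in A}G_{ij}
=\frac12\sum_l\sum_{a=0}^{n-1}(M_l^a-M_l^{a+1})^2
\ge\sum_lM_l^1\ge d(A).
\label{POS}
\end{equation}
Hence $\tau=0$ on $[0,1]$. Also,
\[
\ell_\Omega(t)-\ell_{\Omega\setminus A}(t)
=\sum_{i\in A}(D_i-r_i)+\frac12\sum_{i,j\in A}G_{ij}-(N-t)d(A),
\]
so $\tau=\ell_\Omega$ on $[N-1,N]$. The linear interpolation of $\tau$ between integers is therefore
\begin{equation}
\bar\tau(t)=\sum_j\nu_j(t-j)_+\ \ge\ \tau(t),\qquad 0\le t\le N,
\label{TBAR}
\end{equation}
where $x_+=\max(x,0)$. Comparing with $\ell_\Omega$ on $[N-1,N]$ gives
\begin{equation}
\sum_j\nu_j=d(\Omega),\qquad \sum_jj\nu_j=W(\Omega).
\label{SUM}
\end{equation}

To sum over states we use paths. Let $B$ be the set of $n$-tuples $b=(b_1,\dots,b_n)$ of nonnegative integers with sum $k$. They label the weights ${\rm wt}\,b$ of the symmetric representation. Define
\begin{equation}
u(b,b')=\max_{1\le a\le n}
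\left[(b'_1+\cdots+b'_a)-(b_1+\cdots+b_{a-1})\right].
\label{U}
\end{equation}
The bijection of ref.\cite{KKR} maps the configurations $\Omega$ onto the highest-weight elements $(b^1,\dots,b^N)$ of the crystal $B^{\otimes N}$. It is proved in ref.\cite{KSY} that $\tau$ equals the corner-transfer-matrix energy of this path. For identical sites the theorem reads
\begin{equation}
\tau(t)=\sum_{j<t}(t-j)\left[k-u(b^j,b^{j+1})\right],\qquad t=0,1,\dots,N .
\end{equation}
Thus $u_j=u(b^j,b^{j+1})$. These numbers are constant on each SU($n$) component of the crystal. A trace over all states is therefore a sum over {\it all} paths in $B^N$, where a path has weight $\sum_j{\rm wt}\,b^j$. For $k=1$, $K$ is the known vertex-model form of the Haldane-Shastry spectrum\cite{VERTEX}.

We first obtain the thermodynamics, by the transfer-matrix method used at level one\cite{VERTEX,KMP}. Write the Boltzmann factor of the magnetic fields as $z^{\rm wt}$, and let $\Lambda(\eta)$ be the largest eigenvalue of the positive matrix
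\begin{equation}
{\cal T}_{bb'}=e^{-\eta[k-u(b,b')]}\,z^{{\rm wt}\,b'} .
\end{equation}
Cut the path into blocks of about $\sqrt N$ sites, remove the bonds between blocks, and hold $\epsilon^0$ constant in each block. This changes the energy of any path by $O(\sqrt N)$. By the Perron-Frobenius theorem, each block contributes $\Lambda$ to the power of its length, up to a bounded factor. The free energy per site is thus
\begin{equation}
f=-\frac{T}{2\pi}\int_{-\pi}^{\pi}dp\,\ln\Lambda(\epsilon^0(p)/T).
\label{FE}
\end{equation}
By (\ref{SUM}), $\ln\Lambda(\eta)$ is also the limit of $N^{-1}\ln\sum_{\rm states}e^{-\eta d(\Omega)}z^{\rm wt}$. This is Haldane's counting for a single momentum cell, with bare energies $d_i\epsilon^0$. Hence (\ref{FE}) is precisely the free energy of the ideal statistics (\ref{GD}).

For SU(2) the eigenvalue can be found explicitly. Label $b$ by $m=b_1$, and put $\kappa=e^{\eta/2}$ and $z=e^{H/2T}$, where $H$ is the field. Then ${\cal T}_{mm'}=\kappa^{-2\min(m,k-m')}z^{2m'-k}$. Let $U_m=\sin[(m+1)\theta]/\sin\theta$, and let $2\cos\theta$ be the largest root of
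\begin{equation}
U_{k+1}-2\kappa\cosh(H/2T)\,U_k+\kappa^2U_{k-1}=0 ,
\label{THETA}
\end{equation}
where $\theta$ may be imaginary. The sequence $F_m=U_m-(\kappa/z)U_{m-1}$ obeys
\[
F_{m+1}+F_{m-1}=2\cos\theta\,F_m,\qquad F_{-1}=(\kappa/z)F_0,
\]
and (\ref{THETA}) says that $F_{k+1}=\kappa zF_k$. So (\ref{THETA}) is the characteristic equation of a nonnegative tridiagonal matrix, whose Perron vector is $(F_0,\dots,F_k)$. In particular these $F_m$ are positive, and so is $U_k$. Next we have
\begin{equation}
U_k(F_{m+1}-\kappa zF_m)=(1-\kappa^2)U_{k-m-1},
\label{AUX}
\end{equation}
because both sides obey the same recurrence and agree at $m=-1$ and $m=k$. It follows that
\begin{equation}
\sum_{l=0}^k\kappa^{|m-l|}z^{m-l}F_{k-l}=U_kF_m .
\label{EIG}
\end{equation}
Indeed, the terms with $l\ge m$ telescope to $U_{k-m}$. Those with $l<m$ sum to $U_kF_m-U_{k-m}$, by induction on $m$ using (\ref{AUX}). Eq.(\ref{EIG}) states that $(\kappa z)^{-m}F_m$ is a positive eigenvector of ${\cal T}$, so that $\Lambda=\kappa^{-k}U_k$. Therefore, at all $T$ and $H$,
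\begin{equation}
f=-\frac{\pi^2}{3}S-\frac{T}{2\pi}\int_{-\pi}^{\pi}dp\,
\ln\frac{\sin[(2S+1)\theta(p)]}{\sin\theta(p)} ,
\label{FESU2}
\end{equation}
where $\theta(p)$ is given by (\ref{THETA}) with $\kappa=e^{\epsilon^0(p)/2T}$. One algebraic equation thus replaces the infinitely many coupled equations of FKY. For $S=1$ and $H=0$ it gives $(U_2-1)^2=\kappa^2(U_2+1)$, which agrees with the spinon result of Frahm and Stahlsmeier\cite{FS}.

Let us now turn to the finite-size spectrum, for general $n$. We must first control all states of energy $O(1/N)$. Let $\sigma b=(b_n,b_1,\dots,b_{n-1})$, and call the bond $j$ a {\it defect} if $b^{j+1}\ne\sigma b^j$. Separating the maximum in (\ref{U}) into the mean over $a$ and a remainder $g$, we have
\begin{equation}
u(b,b')=\frac kn+\varphi(b')-\varphi(b)+g(b,b'),\qquad
\varphi(b)=\frac1n\sum_{a=1}^{n-1}\Bigl(b_1+\cdots+b_a-\frac{ak}{n}\Bigr).
\label{COB}
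\end{equation}
The $n$ integers in (\ref{U}) are all equal exactly when $b'=\sigma b$. Thus $g\ge1/n$ on a defect, and $g=0$ otherwise. With $g_j=g(b^j,b^{j+1})$, summation by parts gives
\begin{equation}
K={\rm const}+\sum_{j=1}^{N-1}j(N-j)g_j+\sum_{j=1}^N(2j-1-N)\varphi(b^j).
\end{equation}
Since $\sum_{a=0}^{n-1}\varphi(\sigma^ab)=0$, any $n$ consecutive sites without a defect contribute $O(1)$ to the last sum. For a path with $m$ defects this sum is therefore $O(N(m+1))$. For the same reason the weight of the path is $O(m+1)$. Let the subscript 0 denote the defect-free path with $b^1=(k,0,\dots,0)$. Using $V=O(N)$, we obtain
\begin{equation}
\frac{N}{2\pi v}(E-E_0)\ \ge\
\sum_{{\rm defects}\ j}\left[\frac{\min(j,N-j)}{2n}-C_0\right]-C_0 ,
\label{BOUND}
\end{equation}
where $C_0$ depends only on $n$ and $k$. Low-lying states thus have defects only near the two Fermi points $j=0$ and $j=N$.

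Between these two regions the path is periodic:
\begin{equation}
b^j_a=\lambda_{j-a},\qquad u_j=\lambda_j .
\label{PATTERN}
\end{equation}
The indices of $\lambda$ are taken modulo $n$, and $\lambda_0+\cdots+\lambda_{n-1}=k$. These patterns correspond one-to-one to the integrable weights $\lambda=\sum_a\lambda_a\omega_a$ of level $k$, with $\omega_0=0$.

We evaluate the energy of a pattern. The sum of $j(N-j)$ over $j\equiv a$ exceeds the sum over $j\equiv0$ by $Na(n-a)/n$, for $0\le a<n$. Moreover $a(n-a)/n=|\omega_a|^2=2(\omega_a,\rho)/n$, where $\rho$ is the Weyl vector. Hence
\begin{equation}
\frac{K-K_0}{N}=\sum_a\lambda_a|\omega_a|^2=\frac{2(\lambda,\rho)}{n}.
\label{KL}
\end{equation}
For the contact term we use $a(n-a)=n|\omega_j-\omega_{j+a}|^2$ and find
\begin{equation}
\frac VN\to\frac{1}{2(k+n)}\sum_{a,a'=0}^{n-1}
\lambda_a\lambda_{a'}|\omega_a-\omega_{a'}|^2
=\frac{2k(\lambda,\rho)/n-|\lambda|^2}{k+n}.
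\label{VL}
\end{equation}
The difference of (\ref{KL}) and (\ref{VL}) is $2h_\lambda$, where
\begin{equation}
h_\lambda=\frac{(\lambda,\lambda+2\rho)}{2(k+n)}
\end{equation}
is the WZW conformal weight. The single coupling $1/2(k+n)$ in (\ref{KV}) thus fixes the weights of all primary fields at once.

Now add a fixed set of defects near each end, and define
\begin{equation}
L=\sum_{j\ge1}j(u_j-\lambda_j),\qquad
\bar L=\sum_{j\ge1}j(u_{N-j}-\lambda_{-j}),
\label{LEVEL}
\end{equation}
where each sum runs over its own end. The defects change $K$ by $N(L+\bar L)+O(1)$ and $V$ by $O(1)$. From (\ref{EP}) we get
\begin{eqnarray}
E-E_0&=&\frac{2\pi v}{N}(2h_\lambda+L+\bar L)+O(N^{-2}),
\label{TOWER}\\
P-P_0&=&-\frac{2\pi}{n}\sum_aa\lambda_a+\frac{2\pi}{N}(\bar L-L)
\pmod{2\pi}.
\label{MOM}
\end{eqnarray}

The multiplicities follow from the path formula\cite{DJKMO}, which we use in the form stated in Sec.~2 of ref.\cite{KKN}. Consider sequences $s^1,s^2,\dots$ in $B$ which agree for large $j$ with $\hat s^j=(\lambda_j,\dots,\lambda_{j+n-1})$. Give each of them the degree $\sum_jj[u(s^{j+1},s^j)-\lambda_j]$ and the weight $\lambda+\sum_j({\rm wt}\,s^j-{\rm wt}\,\hat s^j)$. Their generating function is then $q^{-h_\lambda}\chi_\lambda(q,z)$, where $\chi_\lambda={\rm Tr}\,q^{L_0}z^{\rm wt}$ is the character of the integrable module $\lambda$.

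At the right end, $s^j=b^{N+1-j}$ is such a sequence for the conjugate weight $\lambda^*$, and its degree is $\bar L$. At the left end we take $s^j=\tilde b^j$, where the tilde reverses the order of the components. Eq.(\ref{U}) gives $u(b,b')=u(\tilde b',\tilde b)$, so this is a sequence for $\lambda$, of degree $L$. The reversal acts on weights as the longest Weyl element $w_0$. Since $w_0\lambda=-\lambda^*$ and the pattern has weight zero, the total weight is $w_0({\rm wt}_{\rm left})+{\rm wt}_{\rm right}$. The element $w_0$ drops out of the sum, because $\chi_\lambda$ is Weyl invariant.

It remains to exchange the limit $N\to\infty$ with the sum over states. Cutting a finite path in the middle and continuing each half periodically produces a pair of sequences. Every pair arises exactly once for all large $N$. A pair is fixed by $\lambda$ and by the positions and types of its defects, with fewer than $|B|$ types at each position. At inverse temperature $\beta\propto N$, eq.(\ref{BOUND}) therefore bounds the Boltzmann factors, uniformly in $N$, by the terms of a convergent product ${\rm const}\cdot\prod_{j\ge1}(1+C_1e^{-C_2j})^2$ with $C_2>0$. Dominated convergence applies.

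Let $y$ be a translation by a multiple of $n$ sites. Take $N\to\infty$ in such a way that $\exp[-2\pi(v\beta+iy)/N]\to q$, with $0<|q|<1$. We have shown that
\begin{equation}
\lim_{N\to\infty}{\rm Tr}\;e^{-\beta(E-E_0)+iy(P-P_0)}z^{\rm wt}
=\sum_\lambda\chi_\lambda(q,z)\,\chi_{\lambda^*}(\bar q,z),
\label{MAIN}
\end{equation}
where $\lambda$ runs once over all integrable weights of level $k$. Hence {\it the excitation spectrum of the system (\ref{EP}) converges, with all multiplicities, to that of the SU($n$)$_k$ WZW model}. The usual factor $|q|^{-c/12}$ is absent because energies are measured from the ground state.

The low-temperature free energy now follows without dilogarithm identities. Set $z=1$, and let $\widetilde\Lambda(t)$ be the largest eigenvalue of the matrix $e^{-tg(b,b')}$. Its row sums give $1\le\widetilde\Lambda\le1+|B|e^{-t/n}$. Inserting (\ref{COB}) into (\ref{FE}) and linearizing $\epsilon^0$ at $p=\pm\pi$, we find
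\begin{equation}
f(T)-f(0)=-\frac{T^2}{\pi v}\,I+o(T^2),\qquad
I=\int_0^\infty dt\,\ln\widetilde\Lambda(t).
\end{equation}
The same integral governs the characters. By (\ref{COB}) and summation by parts, $L=\sum_jjg_j+O(1+\sum_jg_j)$. Apply the block argument to $\sum_\lambda\chi_\lambda(e^{-\delta},1)$, with blocks of about $\delta^{-1/2}$ sites for $j\le R/\delta$. The remaining bonds change the logarithm by $O(e^{-R/n}/\delta)$. Letting $\delta\to0$ and then $R\to\infty$ gives $\delta\ln\sum_\lambda\chi_\lambda\to I$. By the modular properties of the characters\cite{KP}, this limit is $\pi^2c/6$. Therefore
\begin{equation}
f(T)-f(0)=-\frac{\pi cT^2}{6v}+o(T^2),\qquad c=\frac{k(n^2-1)}{k+n},
\label{CC}
\end{equation}
which for $n=2$ is the result of FKY.

We next ask whether the FKY equations themselves satisfy (\ref{MAIN}). From here on $n=2$. In terms of $x_i=N(p_i+\pi)/2\pi$, where $p_i$ is the momentum of string $i$, they read
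\begin{equation}
d_ix_i=r_i+\mu_i+\sum_{j\ne i}\min(\mu_i,\mu_j)
\left[1+{\rm sgn}(x_i-x_j)\right].
\label{BAE}
\end{equation}
The Bethe quantum number of the $l$-th of $m$ strings of equal length is $r_i+l-(D_i+m+1)/2$, and such strings are ordered like their quantum numbers. We consider solutions with distinct $x_i$. There may be several, because two nearby strings of different lengths can stand in either order.

For any ordering $o$ of the strings, define $x_i$ by
\[
d_ix_i=r_i+\mu_i+\sum_{j\ {\rm before}\ i}G_{ij}.
\]
Then $0<x_i<N$ by (\ref{RC}), and $\ell_A(t)=\sum_{i\in A}d_i(t-x_i)$ for every initial segment $A$ of $o$. In particular $\sum_id_ix_i=W(\Omega)$, so by (\ref{SUM}) the total momentum $(2\pi/N)\sum_id_ix_i$ equals $P$. The FKY energy is $2\pi^2K_o/N^2$, with $K_o=-\sum_id_ix_i(N-x_i)$. Using (\ref{SUM}) again, we have
\begin{equation}
K-K_o=2\int_0^Ndt\,[\bar\tau(t)-\psi_o(t)],\qquad
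\psi_o(t)=\sum_id_i(t-x_i)_+ .
\label{AREA}
\end{equation}
Note that $\psi_o\ge\ell_A$ for every initial segment $A$. If the $x_i$ increase along $o$, they solve (\ref{BAE}). Each linear piece of $\psi_o$ is then one of the $\ell_A$, so that $\psi_o\le\bar\tau$ and $K_o\le K$.

Let $K_{\rm B}=\max_oK_o$. A maximizing ordering always gives a solution. Indeed, if $i$ immediately precedes $j$ and $x_i\ge x_j$, exchanging them raises $K_o$ by $2G_{ij}(x_i-x_j)+G_{ij}^2(d_i^{-1}+d_j^{-1})>0$. Exchanging two strings of equal length whose $r$'s are in the wrong order moves their positions apart, and so also raises $K_o$. Thus {\it every configuration has a solution, and $K_{\rm B}$ belongs to the solution of highest energy}.

To bound $K_{\rm B}$ from below, call $A$ {\it optimal} at $t$ if $\ell_A(t)=\tau(t)$. We claim that any $A$ optimal at $t$ is contained in a set optimal at $t+2$. The proof is an exchange argument of the kind used in discrete convex analysis\cite{MUROTA}. Choose $A'$ optimal at $t+2$ with $A\setminus A'$ as small as possible, and suppose that $A\setminus A'$ contains a string $i$, of length $\mu$. It suffices to move $i$ from $A$ to $A'$, and at most one string of $A'\setminus A$ the other way, without lowering $\ell_A(t)+\ell_{A'}(t+2)$. The new $A'$ is then still optimal, which contradicts its choice.

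If $A'\setminus A$ contains a string of length $\mu$, we exchange it with $i$. Otherwise let $\mu_-<\mu<\mu_+$ be the nearest lengths occurring in $A'\setminus A$. If there is no shorter string we set $\mu_-=0$, meaning that nothing is moved back. Put $\Delta_l=M_l(A')-M_l(A)$, with $M_l=M_l^1$ as in (\ref{POS}). Then $\Delta_l$ is nondecreasing for $\mu_-<l\le\mu_+$, and $\Delta_\mu<\Delta_{\mu+1}$. The length $\mu_+$ exists whenever $\Delta_{\mu+1}>0$. We can write
\[
\ell_A(t)=\sum_l(te_lM_l-M_l^2)-\sum_{i\in A}r_i ,
\]
where $e_l=1$ for $l\le k$ and $e_l=0$ otherwise. The exchanges with $\mu_-$ and $\mu_+$ therefore raise the sum by
\begin{equation}
2\sum_{\mu_-<l\le\mu}(e_l-1-\Delta_l)
\qquad{\rm and}\qquad
2\sum_{\mu<l\le\mu_+}(\Delta_l-1-e_l),
\label{EXCH}
\end{equation}
respectively. For $\mu<k$ we use that either $\Delta_\mu\le0$ or $\Delta_{\mu+1}\ge2$. For $\mu\ge k$ we use that either $\Delta_\mu\le-1$ or $\Delta_{\mu+1}\ge1$. In each case one of the expressions (\ref{EXCH}) is nonnegative, and the claim follows.

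We may thus choose sets $\emptyset=A_0\subset A_2\subset\cdots\subset A_N=\Omega$, with $A_t$ optimal at $t$, and an ordering $o$ which has them as initial segments. On $[t,t+2]$ the function $\bar\tau$ lies below its chord, while $\psi_o$ lies above both $\ell_{A_t}$ and $\ell_{A_{t+2}}$. These three lines enclose a triangle of area at most $[d(A_{t+2})-d(A_t)]/2$. There are at most $N/2$ strings, since $D_i\ge0$ for the shortest one. Eq.(\ref{AREA}) then gives, for every state,
\begin{equation}
0\le K-K_{\rm B}\le d(\Omega)\le kN/2 .
\label{CLOSE}
\end{equation}
The two spectra therefore differ uniformly by $O(1/N)$, and the FKY equations, taken with their highest solution, have the free energy (\ref{FESU2}).

For $k=1$ only the case $\mu\ge k$ occurs in (\ref{EXCH}). That case also works with the step $t\to t+1$, where $e_l$ is replaced by $e_l/2$. Since all $x_i$ are now integers, the resulting ordering has $\psi_o\ge\bar\tau$, and so $K_{\rm B}=K$. This proves the observation of Ha and Haldane\cite{HA} that squeezed strings reproduce the $S=1/2$ spectrum at finite size.

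For $k\ge2$ the difference in (\ref{CLOSE}) is of the same order as the conformal spectrum, and must be evaluated. Fix a state (\ref{TOWER}) in the sector of spin $\lambda/2$, where $\lambda=0,\dots,k$. Except within a bounded distance of the ends, $\nu_j=\lambda$ for even $j$ and $\nu_j=k-\lambda$ for odd $j$. In this bulk region $\bar\tau=Q-\gamma$, where $Q$ is a parabola with $Q''=k/2$, and $\gamma$ has period 2 with
\begin{equation}
\gamma(t)=\frac k4\Bigl(|t|-\frac\lambda k\Bigr)^2\quad(|t|\le1),\qquad
\langle\gamma\rangle=\frac{k}{12}-\frac{\lambda(k-\lambda)}{4k}.
\label{GAMMA}
\end{equation}
Take any solution of (\ref{BAE}). On each linear piece $\ell_A$ of $\psi_o$ we have $Q-\ell_A=(k/4)(t-t_A)^2+{\rm const}$, where $Q'(t_A)=d(A)$. This parabola is nonnegative throughout the bulk, because $\ell_A\le\bar\tau\le Q$. At distance more than 1 from the ends of the bulk it is therefore at least $(k/4)\,{\rm dist}(t,t_A+2{\bf Z})^2$, a periodic function with mean $k/12$.

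Passing a string with $\mu_i\ge k$ shifts $t_A$ by exactly 2, and so leaves this periodic function unchanged. The number of shorter strings is at most $\sum_i(k-d_i)\le kN/2-\sum_j\nu_j$, which is bounded. Hence the mean of $Q-\psi_o$ over the bulk is at least $k/12-O(1/N)$. From (\ref{AREA}) and (\ref{GAMMA}),
\begin{equation}
K-K_o\ \ge\ N\,\frac{\lambda(k-\lambda)}{2k}-O(1).
\label{DEFICIT}
\end{equation}

The highest solution attains this bound, up to $O(1)$, when $\min(\lambda,k-\lambda)\le1$. To see this, build the nested sets $A_t$ on the sublattice, even or odd, where $\nu_t\le1$ in the bulk. The integer $d(A_t)$ lies between the two slopes of $\bar\tau$ at $t$, so it equals one of them. Apart from the bounded number of steps at which a short string is added, $d(A_{t+2})-d(A_t)$ is a multiple of $k$ within 1 of $k$, and hence equals $k$. The lines $\ell_{A_t}$ and $\ell_{A_{t+2}}$ then coincide with $\bar\tau$ on two unit intervals. On the unit interval between these they miss a triangle of area $\lambda(k-\lambda)/2k$. Summing over the $N/2$ steps gives (\ref{DEFICIT}) in the opposite direction.

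We compare this with (\ref{VL}), which reads $V/N\to\lambda(k-\lambda)/2(k+2)$. The vacuum consists of $k$-strings at $x_i=2i-1$ and has the same energy in both systems. Let $X$ denote the scaling dimension, that is, $N(E-E_0)/2\pi v$ as $N\to\infty$. For every state in the sector $\lambda$, and for {\it any} choice among the solutions of (\ref{BAE}),
\begin{equation}
X_{\rm FKY}\ \le\ X_{\rm WZW}-\frac{\lambda(k-\lambda)}{k(k+2)} .
\label{SHIFT}
\end{equation}
Thus {\it the FKY equations do not have the WZW spectrum for any $S\ge1$}. For $S=1$ and $3/2$ every sector has $\min(\lambda,k-\lambda)\le1$, and the highest solution gives equality. By (\ref{BOUND}) and (\ref{CLOSE}), its partition function then converges to
\begin{equation}
\sum_{\lambda=0}^k|q|^{-\lambda(k-\lambda)/k(k+2)}\,
\chi_\lambda(q,z)\chi_\lambda(\bar q,z).
\end{equation}
For $S=1$, for example, the lowest nonzero dimension is $1/4$ instead of $3/8$.

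One can check (\ref{SHIFT}) directly on a state for which no ordering ambiguity arises. Take $N/2-1$ strings of length $k$, all with $r_i=\lambda$. Then $x_i=2i-1+\lambda/k$, and summing the energies gives $X_{\rm FKY}=k-\lambda+\lambda^2/2k$. The WZW value is $k-\lambda+\lambda(\lambda+2)/2(k+2)$, and the difference is the one in (\ref{SHIFT}).

The missing amount is the scaling dimension of the $\lambda$-th spin field of Z$_k$ parafermions\cite{ZF}. A similar effect is known in the integrable nearest-neighbor spin-$S$ chain, where exact strings miss the parafermionic part of the finite-size corrections and string deviations restore it\cite{DEV}. Squeezed strings have no deviations. In the system (\ref{EP}) their role is taken over by the occupation numbers (\ref{OCC}) together with the contact term.

Finally, we comment on the quantum Hall connection and on what remains open. For $n=2$, eq.(\ref{U}) implies $\nu_j+\nu_{j+1}\le k$\cite{ANOT}. This is the generalized Pauli principle of the Read-Rezayi states\cite{RR}, and the patterns (\ref{PATTERN}) are its $k+1$ densest configurations. Like the model of FKY, our system is defined through its spectrum, and we have not found a few-body spin Hamiltonian which realizes it for $k>1$. For the original equations (\ref{BAE}) in the sectors $2\le\lambda\le k-2$, we have obtained the bounds (\ref{CLOSE}) and (\ref{SHIFT}) but not the exact levels.

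\begin{references}
\bibitem{HAL} F. D. M. Haldane, Phys. Rev. Lett. {\bf 67}, 937 (1991).
\bibitem{WU} Y.-S. Wu, Phys. Rev. Lett. {\bf 73}, 922 (1994); D. Bernard and Y.-S. Wu, cond-mat/9404025.
\bibitem{HHTBP} F. D. M. Haldane, Z. N. C. Ha, J. C. Talstra, D. Bernard and V. Pasquier, Phys. Rev. Lett. {\bf 69}, 2021 (1992).
\bibitem{HA} Z. N. C. Ha and F. D. M. Haldane, Phys. Rev. B {\bf 47}, 12459 (1993).
\bibitem{FKY} T. Fukui, N. Kawakami and S.-K. Yang, J. Phys. Soc. Jpn. {\bf 65}, 1617 (1996), cond-mat/9507143.
\bibitem{SCH} K. Schoutens, Phys. Rev. Lett. {\bf 79}, 2608 (1997).
\bibitem{FS} H. Frahm and M. Stahlsmeier, cond-mat/9803381.
\bibitem{UCPF} S. Guruswamy and K. Schoutens, cond-mat/9903045; P. Bouwknegt, L. Chim and D. Ridout, hep-th/9903176; E. Ardonne, P. Bouwknegt and P. Dawson, hep-th/0212084.
\bibitem{ANOT} T. Arakawa, T. Nakanishi, K. Oshima and A. Tsuchiya, q-alg/9507025.
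\bibitem{KKN} A. N. Kirillov, A. Kuniba and T. Nakanishi, q-alg/9711009.
\bibitem{GHT} M. Greiter, {\it Mapping of Parent Hamiltonians} (Springer, 2011); A. E. B. Nielsen, J. I. Cirac and G. Sierra, J. Stat. Mech. P11014 (2011); M. Greiter, F. D. M. Haldane and R. Thomale, arXiv:1905.09728.
\bibitem{KSY} A. Kuniba, R. Sakamoto and Y. Yamada, Nucl. Phys. B {\bf 786}, 207 (2007), math/0610505.
\bibitem{DJKMO} E. Date, M. Jimbo, A. Kuniba, T. Miwa and M. Okado, Adv. Stud. Pure Math. {\bf 19}, 149 (1989); S.-J. Kang, M. Kashiwara, K. C. Misra, T. Miwa, T. Nakashima and A. Nakayashiki, Int. J. Mod. Phys. A {\bf 7}, Suppl. 1A, 449 (1992).
\bibitem{KKR} S. V. Kerov, A. N. Kirillov and N. Yu. Reshetikhin, J. Sov. Math. {\bf 41}, 916 (1988); A. N. Kirillov and N. Yu. Reshetikhin, {\it ibid.} {\bf 41}, 925 (1988).
\bibitem{VERTEX} B. Basu-Mallick, N. Bondyopadhaya and K. Hikami, SIGMA {\bf 6}, 091 (2010); A. Enciso, F. Finkel and A. Gonz\'alez-L\'opez, Ann. Phys. {\bf 327}, 2627 (2012).
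\bibitem{KMP} For the analogous thermodynamics of the box-ball system, see A. Kuniba, G. Misguich and V. Pasquier, arXiv:2004.01569.
\bibitem{KP} V. G. Kac and D. H. Peterson, Adv. Math. {\bf 53}, 125 (1984).
\bibitem{MUROTA} K. Murota, {\it Discrete Convex Analysis} (SIAM, 2003).
\bibitem{ZF} A. B. Zamolodchikov and V. A. Fateev, Sov. Phys. JETP {\bf 62}, 215 (1985).
\bibitem{DEV} F. C. Alcaraz and M. J. Martins, J. Phys. A {\bf 22}, 1829 (1989); H. Frahm, N.-C. Yu and M. Fowler, Nucl. Phys. B {\bf 336}, 396 (1990).
\bibitem{RR} N. Read and E. Rezayi, Phys. Rev. B {\bf 59}, 8084 (1999); B. A. Bernevig and F. D. M. Haldane, Phys. Rev. Lett. {\bf 100}, 246802 (2008).
\end{references}
\end{document}
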